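\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\bad}{\mathrm{Bad}}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{Cor}

\title[Tame approximation without Poitou--Tate duality]{Tame approximation for iterated semidirect products without Poitou--Tate duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demarche, Lucchini Arteche and Neftin proved that an iterated semidirect product of finite abelian groups over a number field has approximation at the places that neither divide its order nor ramify in its splitting field. We give a short proof of their theorem. The global cohomology class is built from Kummer theory and from Brauer classes ramified at two places, so that Poitou--Tate duality is not needed. We also derive their counterexamples at bad places from a single application of the reciprocity law.

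\medskip
\noindent{\bf MSC classes:} 11R34, 12F12, 14M17.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Grunwald and Wang \cite{Wan} describes when finitely many local cyclic extensions arise as completions of one cyclic extension of a number field $K$. The same question for an arbitrary finite group $G$ is known as the Grunwald problem. Allowing the absolute Galois group $\gal(K)$ to act on $G$ leads to the following notion.

\bigskip
\noindent{\bf Approximation property.} Let $G$ be a finite $K$-group and $S$ a finite set of places of $K$. One says that $G$ has \emph{approximation in $S$} when every element of
\[\prod_{v\in S}\HH^1(K_v,G)\]
comes from $\HH^1(K,G)$. When this holds for all finite $S$ that avoid a given set $T$, one says that $G$ has \emph{approximation away from $T$}.
\bigskip

Approximation away from some finite set $T$ was established for: (1)~solvable constant groups whose order is prime to the number of roots of unity in $K$, by Neukirch \cite{Neu}; (2)~constant groups admitting a generic extension, by Saltman \cite{Sal}; and (3)~iterated semidirect products of abelian $K$-groups, by Harari \cite{Har}. In the first two cases $T$ is empty. In the third, an explicit $T$ was found by Demarche, Lucchini Arteche and Neftin \cite{DLAN}.

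Later work reaches larger classes of groups through the Brauer--Manin obstruction on $\mathrm{SL}_n/G$. Harpaz and Wittenberg \cite{HW} treat supersolvable groups, a recent preprint of Demeio \cite{Dem} treats all solvable groups, and a theorem of Lucchini Arteche \cite[Cor.~6.3]{Luc} turns such results, as well as Harari's, into approximation away from an explicit set. These arguments rest on fibration theorems and on formulas for unramified Brauer groups. For iterated semidirect products, the most direct earlier proof that we know is the original one, and our purpose is to simplify it.

\subsection{Main results}
We reprove the main theorem of \cite{DLAN} in full. As in that paper, archimedean places are never counted as ramified, so real approximation is part of the statement.

\begin{thm}[{\cite[Thm.~1.1]{DLAN}}]\label{thm main}
Let $G=A_1\rtimes(A_2\rtimes\cdots\rtimes A_r)$, where the $A_i$ are finite abelian groups over a number field $K$, not necessarily constant. If $L/K$ splits $G$, then $G$ has approximation away from the set of places that divide $|G|$ or ramify in $L$.
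\end{thm}

The places dividing $|G|$ cannot be allowed in general. Section \ref{sec counter}, which is independent of the proof of Theorem \ref{thm main}, contains a short proof of this second result of \cite{DLAN}.

\begin{thm}[{\cite[Thm.~1.2]{DLAN}}]\label{thm counter intro}
Let $G$ be a finite abelian $p$-group that cannot be generated by two elements. There is a $G$-module $A$ of $p$-power order with the following property. If a number field $K$ contains $\mu_{|G|}$ and $G$ is a Galois group over one of its completions, then the constant $K$-group $A\rtimes G$ does not have approximation in the set of places above $p$.
\end{thm}

\subsection{Comparison with the original proof}
We keep two ideas of \cite{DLAN}. One is to pass by induction from $G$ to $A\rtimes G$. The other is to impose conditions at auxiliary places, in order to make a $G$-valued cocycle surjective and to repeat outside $S$ the decomposition groups that it has in $S$. The two technical parts of their proof are replaced.

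First, \cite{DLAN} deals with the kernel $A$ by Poitou--Tate duality, which requires comparing Tate--Shafarevich groups of a twisted Cartier dual. We use a repeated decomposition group directly. If a group $D$ of automorphisms of a number field fixes two finite places, then it fixes the Brauer class with invariants $1/n$ and $-1/n$ at these places. This class provides a functorial section of localization on $\HH^2$, and approximation on $\HH^1$ follows by a diagram chase.

Second, \cite[\S3]{DLAN} matches the cohomology set of each $v\in S$ with that of an auxiliary place, and then proves by a cocycle computation that the two decomposition groups are conjugate. We do no matching. We list the subgroups of one finite group that can be decomposition groups at good places, and realize all of them outside $S$. The list contains the cyclic subgroups, so surjectivity comes with it.

Class field theory is still used, but the only global results needed for Theorem~\ref{thm main} are Chebotarev's theorem, the description of the Brauer group of a number field, and weak approximation in a number field.

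\section{Preliminaries}

\subsection{Local Galois groups}\label{sec local}
Let $K$ be a number field. For each place $v$ we choose an embedding $\bar K\hookrightarrow\bar K_v$. It makes $\gal(K_v)$ a subgroup of $\gal(K)$ and singles out a place above $v$ in every finite extension of $K$ inside $\bar K$.

Suppose that $v$ is finite, with residue field of order $q_v$ and characteristic $p$. The wild inertia group is a pro-$p$ group. The quotient of $\gal(K_v)$ by it has the profinite presentation
\begin{equation}\label{eq tame}
\langle\,\sigma_v,\tau_v\mid\sigma_v\tau_v\sigma_v^{-1}=\tau_v^{q_v}\,\rangle,
\end{equation}
where $\sigma_v$ lifts the Frobenius and $\tau_v$ generates tame inertia \cite[Thm.~7.5.3]{NSW}. Moreover $\HH^3(K_v,M)=0$ for every finite module $M$ \cite[Thm.~7.1.8]{NSW}, so $\HH^2(K_v,-)$ is right exact on finite modules.

\subsection{$K$-groups and cocycles}\label{sec cocycles}
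We regard a finite $K$-group $G$ as a finite group with a continuous action of $\gal(K)$. The fixed field of the kernel of the action is the \emph{splitting field} of $G$, and an extension \emph{splits} $G$ if it contains this field. Following \cite{DLAN}, we write $\bad_G$ for the set of finite places that divide $|G|$ or ramify in the splitting field.

Let $L/K$ be a finite Galois extension splitting $G$, with group $\Delta$, and let $\pi:\gal(K)\to\Delta$ be the projection. A continuous map $c$ from $\gal(K)$ or $\gal(K_v)$ to $G$ is a cocycle exactly when
\[\tilde c:\sigma\longmapsto c_\sigma\,\pi(\sigma)\in G\rtimes\Delta\]
is a homomorphism. Every continuous homomorphism lifting $\pi$ has this form. Two cocycles are cohomologous exactly when their homomorphisms are conjugate under $G$.

\subsection{Brauer groups and corestriction}\label{sec brauer}
For a field $k$ of characteristic $0$, the group $\HH^2(k,\mu_n)$ is the $n$-torsion of $\br k$. For a number field $N$, the Albert--Brauer--Hasse--Noether sequence
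\begin{equation}\label{eq brauer}
0\to\br N\to\bigoplus_w\br N_w\xrightarrow{\ \sum\inv_w\ }\q/\z\to0
\end{equation}
is exact \cite[Thm.~8.1.17]{NSW}. The map $\inv_w$ is an isomorphism for finite $w$, and $\inv_{hw}(hb)=\inv_w(b)$ for every automorphism $h$ of $N$.

Let $N/K$ be finite Galois, $M$ a $\gal(K)$-module and $\xi\in\HH^2(N,M)$. Then
\begin{equation}\label{eq cor}
\cores_{N/K}(h\xi)=\cores_{N/K}(\xi),\qquad
\big(\cores_{N/K}\xi\big)_v=\sum_{w\mid v}\cores_{N_w/K_v}(\xi_w)
\end{equation}
for all $h\in\gal(N/K)$ and all places $v$, see \cite[\S1.5]{NSW}. The first identity holds for any finite Galois extension of fields, and the second is the double coset formula.

\section{Invariant Brauer classes}\label{sec abelian}

In this section we prove an approximation criterion for abelian $K$-groups. Fix $n\geq1$ and put $\Lambda=\z/n\z$. For a Galois module $Y$ killed by $n$, write $Y(1)=Y\otimes_\Lambda\mu_n$; this functor is exact. We write $Y_D$ for the coinvariants under a group $D$.

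We begin with the standard description of local $\HH^2$, in the explicit form that we shall globalize.

\begin{lem}\label{lem local}
Let $k'/k$ be a finite Galois extension of $p$-adic fields with group $D$, and let $b\in\HH^2(k',\mu_n)$ have invariant $1/n$. For every finite $\Lambda[D]$-module $Y$, the map
\[\theta:Y_D\to\HH^2(k,Y(1)),\qquad y\mapsto\cores_{k'/k}(y\cup b),\]
is an isomorphism, functorial in $Y$.
\end{lem}

\begin{proof}
The map is well defined because $D$ fixes $b$, and it is clearly functorial. Both sides are additive and right exact in $Y$. Taking a presentation of $Y$ by free modules, we may thus assume $Y=\Lambda[D]$. Then $Y(1)$ is induced from the $\gal(k')$-module $\mu_n$. By Shapiro's lemma, $\beta\mapsto\cores_{k'/k}(1\cup\beta)$ is an isomorphism from $\HH^2(k',\mu_n)=\Lambda b\cong\Lambda$ onto $\HH^2(k,Y(1))$. Since $Y_D=\Lambda$, this is the assertion.
\end{proof}

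\begin{pro}\label{prop abelian}
Let $N/K$ be a finite Galois extension with group $H$ such that $\mu_n\subset N$, and let $S$ be a finite set of places of $K$. Assume that, for every finite $v\in S$, the image $D_v$ of $\gal(K_v)$ in $H$ fixes a finite place of $N$ that does not lie above $S$. Then every finite $\Lambda[H]$-module $M$ has approximation in $S$.
\end{pro}

\begin{proof}
Let $S_f$ be the set of finite places in $S$. For $v\in S_f$, let $b_v\in\HH^2(N,\mu_n)$ be the class with invariant $1/n$ at the chosen place above $v$, invariant $-1/n$ at one place given by the hypothesis, and invariant $0$ elsewhere. By \eqref{eq brauer} it exists and is unique. In particular $D_v$ fixes $b_v$.

Hence, for a finite $\Lambda[H]$-module $Y$, the map $y\mapsto\cores_{N/K}(y\cup b_v)$ factors through $Y_{D_v}$. By Lemma \ref{lem local} we obtain a homomorphism, functorial in $Y$,
\begin{align*}
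\lambda_Y:\prod_{v\in S_f}\HH^2(K_v,Y(1))&\longrightarrow\HH^2(K,Y(1)),\\
(\theta(y_v))_v&\longmapsto\sum_{v\in S_f}\cores_{N/K}(y_v\cup b_v).
\end{align*}
By \eqref{eq cor}, the class $\lambda_Y((\xi_v)_v)$ restricts to $\xi_v$ at each $v\in S_f$, and to $0$ at each archimedean place.

Now write $M=X(1)$ with $X=\Hom(\mu_n,M)$. Let $P$ be the free $\Lambda$-module on symbols $[x]$, $x\in X$, permuted by $H$. Let $R$ be the kernel of the surjection $P\to X$, $[x]\mapsto x$. We get a commutative diagram with exact rows, where $\HH^i_S(-)$ stands for $\prod_{v\in S}\HH^i(K_v,-)$:
\[\xymatrix@C=1.4em{
\HH^1(K,P(1))\ar[r]\ar[d]&\HH^1(K,M)\ar[r]^-{\delta}\ar[d]&\HH^2(K,R(1))\ar[r]\ar[d]&\HH^2(K,P(1))\ar[d]\\
\HH^1_S(P(1))\ar[r]&\HH^1_S(M)\ar[r]^-{\delta}&\HH^2_S(R(1))\ar[r]&\HH^2_S(P(1)).
}\]

\emph{The left vertical map is onto.} Indeed, let $B$ be the \'etale $K$-algebra attached to the Galois set $X$. By Shapiro's lemma and Kummer theory, this map is
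\[B^\times/B^{\times n}\to\prod_{v\in S}(B\otimes_KK_v)^\times/(B\otimes_KK_v)^{\times n},\]
and weak approximation applies to each factor of $B$.

\emph{The map $\delta$ vanishes at archimedean places.} Indeed, let $\sigma$ be the complex conjugation at a real place and let $\zeta$ generate $\mu_n$. A local cocycle in $M$ is given by an element $x\otimes\zeta$ that $\sigma$ sends to its negative, which means that $\sigma x=x$. Then $[x]\otimes\zeta$ gives a cocycle in $P(1)$ lifting it.

Let $(\alpha_v)_v\in\HH^1_S(M)$ and put $\eta=\lambda_R((\delta\alpha_v)_{v\in S_f})$. Then $\eta_v=\delta\alpha_v$ for all $v\in S$. By functoriality, the image of $\eta$ in $\HH^2(K,P(1))$ is $\lambda_P(0)=0$. So $\eta=\delta\beta$ for some $\beta\in\HH^1(K,M)$. The family $(\alpha_v-\beta_v)_v$ is killed by $\delta$, so it comes from $\HH^1_S(P(1))$, and therefore from a class in $\HH^1(K,P(1))$. Adding the image of that class to $\beta$ gives a global class restricting to $(\alpha_v)_v$.
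\end{proof}

\begin{rem}
The statement of Proposition \ref{prop abelian} is not new: it is essentially what is obtained from Poitou--Tate duality in \cite[\S4, Step~3]{DLAN}. The use of permutation modules together with weak approximation comes from the approach to the Grunwald--Wang theorem of Saltman \cite{Sal} and of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Describing global cohomology through degree zero combinations of places goes back to Tate \cite{Tat}.
\end{rem}

\section{Approximation away from the bad places}\label{sec main}

Theorem \ref{thm main} reduces to the following inductive statement, in which $G$ need not be solvable.

\begin{thm}\label{thm step}
Let $E=A\rtimes G$ be a semidirect product of finite $K$-groups with $A$ abelian. If $G$ has approximation away from $\bad_E$, then so does $E$.
\end{thm}

\begin{rem}
Since $\bad_G\subseteq\bad_E$, this contains \cite[Thm.~4.1]{DLAN}. By induction from the trivial group, a group $G$ as in Theorem \ref{thm main} has approximation away from $\bad_G$. As $\bad_G$ is contained in the set excluded there, Theorem \ref{thm main} follows.
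\end{rem}

\begin{proof}[Proof of Theorem \ref{thm step}]
Put $n=|E|$, and let $L$ be obtained by adjoining $\mu_n$ to the splitting field of $E$. Then $L/K$ is Galois and unramified outside $\bad_E$. With the notation of \S\ref{sec cocycles}, put $H=G\rtimes\Delta$, and let $\chi:H\to\Delta\to(\z/n\z)^\times$ be the cyclotomic character. For every finite $v\notin\bad_E$, the map $\pi$ kills inertia at $v$ and $\chi(\pi(\sigma_v))\equiv q_v\pmod n$.

\subsection*{Step 1: Tame subgroups}
Call a subgroup of $H$ \emph{tame} if it is generated by two elements $s\in H$ and $t\in G$ with
\[sts^{-1}=t^{\chi(s)}.\]
Taking $t=1$ shows that cyclic subgroups are tame. We claim:
\begin{enumerate}
\item[(a)] If $v\notin\bad_E$ is finite and $c\in Z^1(K_v,G)$, then the image of $\tilde c$ is tame.
\item[(b)] If $D$ is tame, then for infinitely many finite $u\notin\bad_E$ there is $c\in Z^1(K_u,G)$ such that the image of $\tilde c$ is conjugate to $D$.
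\end{enumerate}

In (a), the map $\tilde c$ sends inertia into $G$, whose order is prime to $q_v$. It thus factors through \eqref{eq tame}, and we take $s=\tilde c(\sigma_v)$ and $t=\tilde c(\tau_v)$.

In (b), write $D=\langle s,t\rangle$ as above. By Chebotarev's theorem, there are infinitely many finite $u\notin\bad_E$ for which $\pi(\sigma_u)$ is conjugate to the image of $s$ in $\Delta$. For such a $u$, conjugate the pair $(s,t)$ in $H$ so that $s$ maps to $\pi(\sigma_u)$. Then $sts^{-1}=t^{q_u}$. By \eqref{eq tame}, the assignment $\sigma_u\mapsto s$, $\tau_u\mapsto t$ defines a continuous homomorphism $\gal(K_u)\to H$. It lifts $\pi$, so it is of the form $\tilde c$.

\subsection*{Step 2: A global cocycle in $G$}
Let $S$ be a finite set of places avoiding $\bad_E$. For $v\in S$, let $e_v\in Z^1(K_v,E)$ be given, with image $c_v\in Z^1(K_v,G)$. For each of the finitely many tame subgroups $D$, choose a place $u_D\notin S$ and a cocycle $c_{u_D}$ as in (b), with the $u_D$ pairwise distinct. By hypothesis, some $c\in Z^1(K,G)$ is locally cohomologous to all the $c_v$ and all the $c_{u_D}$.

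The image of $\tilde c$ contains a conjugate of every tame subgroup, so it meets every conjugacy class of $H$. A finite group is not the union of the conjugates of a proper subgroup, hence $\tilde c$ is onto. It identifies $H$ with $\gal(N/K)$ for a field $N\supseteq L$.

The decomposition groups of the places of $N$ above $u_D$ are all the conjugates of $D$. So every tame subgroup fixes a finite place of $N$ that does not lie above $S$. By (a), this applies to $D_v=\tilde c(\gal(K_v))$ for every finite $v\in S$. Thus $N/K$ and $S$ satisfy the hypotheses of Proposition \ref{prop abelian}.

\subsection*{Step 3: Lifting to $E$}
We have $E\rtimes\Delta=A\rtimes H$. Let $M$ be the $H$-module $A$, on which $\gal(K)$ acts through $\tilde c$. Let $a$ be a continuous map from $\gal(K)$ or $\gal(K_v)$ to $A$. By \S\ref{sec cocycles}, the product $ac$ is a cocycle in $E$ exactly when $\sigma\mapsto a_\sigma\tilde c(\sigma)\in A\rtimes H$ is a homomorphism, that is, when $a$ is a cocycle in $M$. Changing $a$ by a coboundary conjugates this homomorphism by an element of $A$, and so does not change the class of $ac$.

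For $v\in S$, we may conjugate $\tilde e_v$ by an element of $G\subseteq E$ so that $c_v$ becomes equal to the restriction of $c$. Then $e_v=a_vc$ with $a_v\in Z^1(K_v,M)$. Proposition~\ref{prop abelian} gives $a\in Z^1(K,M)$ whose class restricts to $[a_v]$ for all $v\in S$. The class $[ac]\in\HH^1(K,E)$ then restricts to $[e_v]$ for all $v\in S$.
\end{proof}

\section{Counterexamples at the bad places}\label{sec counter}

We finish with the general form of Theorem \ref{thm counter intro}. The proof evaluates one class of $\HH^2(E,\mu_m)$ on local homomorphisms; this is the Brauer--Manin pairing, in the group-theoretic form of \cite[\S3]{Luc}. Here, and only here, we use Tate's local duality \cite[Thm.~7.2.6]{NSW}: for a finite module $M$ killed by $m$ over a $p$-adic field $k$, the cup product
\[\HH^1(k,M)\times\HH^1(k,\Hom(M,\mu_m))\to\HH^2(k,\mu_m)\]
is a perfect pairing.

\begin{thm}[{\cite[Thm.~5.1]{DLAN}}]\label{thm counter}
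Let $G$ be a finite abelian group, $A$ a finite $G$-module of exponent $m$, and $\hat A=\Hom(A,\mu_m)$. Let $S$ be a finite set of places of $K$. Suppose that:
\begin{enumerate}
\item $\mu_m\subset K$, and every place dividing $|G|$ lies in $S$;
\item there is a continuous surjection $c_0:\gal(K_{v_0})\to G$ for some $v_0\in S$;
\item some nonzero $\gamma\in\HH^1(G,\hat A)$ vanishes on every subgroup that can be generated by two elements.
\end{enumerate}
Then the constant $K$-group $E=A\rtimes G$ does not have approximation in $S$.
\end{thm}

\begin{proof}
Let $E$ act on $A$ and $\hat A$ through $G$. The map $\kappa:E\to A$, $ag\mapsto a$, is a cocycle. Put $\omega=[\kappa]\cup\mathrm{Inf}(\gamma)\in\HH^2(E,\mu_m)$. Let $k$ be $K$ or a completion of $K$, and let $e=ac:\gal(k)\to E$ be a continuous homomorphism, with components $a$ in $A$ and $c$ in $G$. We get a class
\[e^*\omega=[a]\cup c^*\gamma\in\br k,\]
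where $\gal(k)$ acts on $A$ and $\hat A$ through $c$. It depends only on the conjugacy class of $e$, because inner automorphisms act trivially on $\HH^2(E,\mu_m)$.

If $k=K_v$ with $v\notin S$, then the image of $c$ can be generated by two elements, by \eqref{eq tame} or because $v$ is archimedean. So $c^*\gamma=0$. By \eqref{eq brauer}, every global $e$ therefore satisfies
\begin{equation}\label{eq sum}
\sum_{v\in S}\inv_v(e^*\omega)=0.
\end{equation}

By (3) the group $G$ is not cyclic, so $v_0$ is finite. Inflation is injective on $\HH^1$, so $c_0^*\gamma\neq0$. Local duality gives a cocycle $a_0$ with $[a_0]\cup c_0^*\gamma\neq0$. The family equal to $a_0c_0$ at $v_0$ and trivial at the other places of $S$ violates \eqref{eq sum}, and hence is not global.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm counter intro}]
We use the module of \cite[\S5]{DLAN}. Let $m=|G|$, let $I$ be the augmentation ideal of $(\z/m\z)[G]$, and put $A=\Hom(I,\z/m\z)$, so that $\hat A\cong I$. Let $\epsilon\in\HH^1(G,I)$ be the coboundary of $1\in\z/m\z$. For a subgroup $D\leq G$, the augmentations of the $D$-invariant elements of $(\z/m\z)[G]$ are the multiples of $|D|$. So the restriction of $\epsilon$ to $D$ has order $|D|$. Thus $\gamma=(m/p)\epsilon$ is nonzero and vanishes on all proper subgroups. Finally, by \S\ref{sec local}, a place at which $G$ is a local Galois group must lie above $p$. Theorem \ref{thm counter} now applies.
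\end{proof}

\end{document}
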